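\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Hidden symmetry and bifurcations of\\ almost all coupled cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anomalous bifurcations of homogeneous networks have been traced to a hidden monoid symmetry, but they have been classified only for small networks and special architectures. We determine the effect of this symmetry in almost every network with at least three types of input. Such a network consists of a strongly connected core and a periphery. We prove that on the core, hidden symmetry forces nothing beyond the invariance of the fully synchronous space. This follows from an analogue of Dixon's theorem for the algebra generated by random maps. We then list the generic one-parameter bifurcations of synchronous steady states. Apart from classical bifurcations of the core and of a few small rings, there is one scenario. In a network of $N$ cells it has exponentially many branches, and its smallest growth exponent is $N^{-\kappa+o(1)}$ for an explicit $\kappa>0$.
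\end{abstract}

\section{Introduction}\label{sec1}

When a network of identical cells loses synchrony, it may do so in a bifurcation that would be highly degenerate for a general differential equation. Eigenvalues can be forced to coincide, and branches can grow with unusual exponents. An explanation is offered by \emph{hidden symmetry} \cite{RS14}. The input maps of a homogeneous network generate a monoid $\Sigma$, and the admissible vector fields are restrictions of vector fields that are equivariant under the regular representation of $\Sigma$. Nijholt, Rink and Sanders \cite{NRS} showed that center manifolds inherit this symmetry. Generic center subspaces were subsequently studied in \cite{NR,Schw}.

These results reduce the bifurcation problem to a question about the monoid. However, the monoid of a network with $N$ cells can have as many as $N^N$ elements. Explicit classifications have therefore been limited to small networks \cite{ADS,LG,RS14} and to special families, such as feed-forward networks \cite{GNR,RS13}. This leaves open what hidden symmetry does in a typical network, and whether anomalous bifurcations are the rule or the exception.

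We answer these questions for networks with at least three types of input. There are $N^{kN}$ homogeneous networks with $N$ labelled cells and $k$ types of input. A property holds for \emph{almost every} network if the fraction of these that have it tends to $1$ as $N\to\infty$. Almost every network has a strongly connected \emph{core} that drives all other cells \cite{Gru}. The remaining cells, a positive fraction of the total, form the \emph{periphery}. Our main result is the following; precise versions are theorems \ref{Tsyn}, \ref{Tadm}, \ref{Tbif} and \ref{Tamp}.

\begin{thr}\label{Tintro}
Let $k\geq 3$. Almost every network has the following properties.
\begin{itemize}
\item In every proper robust synchrony space, the entire core is synchronous.
\item Every smooth vector field on the phase space of the core that preserves full synchrony is admissible.
\item For one-dimensional cells, a generic one-parameter bifurcation of a fully synchronous steady state is of one of four kinds: a synchronous saddle node, a transcritical or Hopf bifurcation of the core, classical bifurcations of a few uncoupled rings, or an amplified bifurcation of the periphery.
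\item The amplified bifurcation has exponentially many branches. For an open set of response functions, one of them grows like $|\la|^{N^{-\kappa+o(1)}}$, where $\kappa>0$ depends only on $k$.
\end{itemize}
\end{thr}

\noindent Thus almost every network has an anomalous generic bifurcation, and its cause is feed-forward amplification. Anomalies forced by hidden symmetry inside a large strongly connected part are exceptional, in every codimension.

The second statement is the central one. It comes from theorem \ref{Talg}, which says that three random maps generate, on their core, the largest matrix algebra that maps can generate. For permutations the corresponding fact follows from Dixon's theorem \cite{Dix} that two random permutations generate at least the alternating group. Cameron \cite{Cam} proposed as an analogue that a random monoid contains a constant map, and this was proved in \cite{Ber,Nic}. To our knowledge, the algebra spanned by the monoid has not been determined before.

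Our proof borrows several ideas. The use of the highest branch of one map goes back to Trahtman \cite{Tra}, and to Berlinkov \cite{Ber} for random maps. Testing irreducibility with a single well-chosen element is in the spirit of Norton's criterion \cite{HR}. In lemma \ref{Lgap} we combine the tree analysis of peeling \cite{LMS} with a device from epidemic theory \cite{Sel}. The amplified branches themselves were found for chains in \cite{RS13} and for general feed-forward networks in \cite{GNR}.

Three limitations should be stated. As in \cite{NRS}, admissibility refers to the monoid generated by the input maps, and the list of bifurcations is complete for that class; see remark \ref{Rraw}. In the amplified bifurcation we give no asymptotics for a bounded number of exceptional cells, which do not influence the others. Finally, the theorem is false for $k=2$, see remark \ref{Rtwo}, and we do not offer a replacement in that case.

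Section \ref{sec2} shows the two relevant mechanisms in small examples, and Section \ref{sec3} contains the general setup. We treat synchrony in Section \ref{sec4}, hidden symmetry in Section \ref{sec5}, and bifurcations in Section \ref{sec6}.

\section{Two examples}\label{sec2}

We write a map of $\{1,2,3\}$ as the list of its values. Network {\bf C} of \cite{NRS} is generated by the input maps $\sigma_1=(2,3,3)$ and $\sigma_2=(1,1,1)$. It is strongly connected, it has the robust synchrony space $\{x_2=x_3\}$, and its synchronous steady states have a double eigenvalue.

For our first example, we keep $\sigma_1$ and replace $\sigma_2$ by $(2,3,1)$. If every cell $p$ responds to the difference $x_{\sigma_1(p)}-x_{\sigma_1^2(p)}$, we obtain
\[
\dot x_1=x_2-x_3,\qquad \dot x_2=0,\qquad \dot x_3=0 .
\]
Although all cells follow the same rule, only cell $1$ moves. The reason is that it is the only cell at maximal distance from the fixed point of $\sigma_1$. By composing with powers of $\sigma_2$ on both sides, we can feed any difference $x_q-x_{q'}$ to any single cell. So the linear admissible vector fields are restricted only by full synchrony, and the anomalies of network {\bf C} have disappeared. We will see that something similar happens for random maps, although none of them is invertible.

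Our second example is the chain
\[
\dot x_p=\la x_p-x_p^2+x_{p-1},\qquad p=1,\dots,m,
\]
driven by a cell that rests at $x_0=0$. For small $\la>0$ it has a steady state with $x_1=\la$, $x_2\sim\la^{1/2}$, $x_3\sim\la^{1/4}$, and so on. The periphery of a typical network contains such chains of length proportional to $\log N$, with the core as the driving cell.

\section{Homogeneous networks and their cores}\label{sec3}

A \emph{network} is a $k$-tuple of maps $\sigma_1,\dots,\sigma_k$ from the set of cells $\{1,\dots,N\}$ to itself. We draw an arrow from $\sigma_j(p)$ to $p$ and call $\sigma_j(p)$ an \emph{input} of $p$. Let $\Sigma$ be the monoid generated by the $\sigma_j$, and let $V$ be a finite-dimensional real vector space. Following \cite{NRS}, the \emph{admissible} vector fields on $V^N$ are
\begin{equation}\label{adm}
\gamma_f(x)_p=f\big((x_{\sigma(p)})_{\sigma\in\Sigma}\big),\qquad f:V^\Sigma\to V \text{ smooth}.
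\end{equation}
We write $X=(X_\sigma)_{\sigma\in\Sigma}$ for the argument of the response function $f$. A partition of the cells is \emph{balanced} if every $\sigma_j$ maps blocks into blocks. The robust synchrony spaces are the polydiagonals of the balanced partitions \cite{GST,RS14}.

\begin{defi}
If $q=\sigma(p)$ for some $\sigma\in\Sigma$, then $q$ is \emph{upstream} of $p$ and $p$ is \emph{downstream} of $q$. A set of cells is \emph{closed} if every $\sigma_j$ maps it into itself. If there is only one minimal nonempty closed set, we call it the \emph{core} $K$, and its complement the \emph{periphery}. A cell is \emph{exceptional} if it lies on or downstream of a directed cycle in the periphery. We write $E$ for the set of exceptional cells and $R$ for the rest of the periphery.
\end{defi}

\noindent Every cell of $K$ is upstream of all cells. The sets $K$ and $K\cup R$ are closed, so they define subsystems of \eqref{adm}.

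From now on $k$ is fixed and all values $\sigma_j(p)$ are independent and uniformly distributed. We write \emph{whp} for ``with probability tending to $1$ as $N\to\infty$''. Define $\nu=\nu_k\in(0,1)$ and $\rho<1$ by
\[
1-\nu=e^{-k\nu},\qquad \rho=k(1-\nu).
\]
We have $\nu_2>0.79$, and $\nu_k>0.94$ for $k\geq3$. We use the following known facts.

\begin{thr}\label{Tknown}
Let $k\geq2$. There is a constant $C$ such that whp the following hold.
\begin{itemize}
\item[(a)] The core exists and has $(\nu+o(1))N$ cells \cite{Gru,CD}.
\item[(b)] The longest directed path in the periphery has length $(1+o(1))\log N/\log(1/\rho)$ \cite{CD}.
\item[(c)] If $q$ is upstream of $p$, then a word in the $\sigma_j$ of length at most $C\log N$ maps $p$ to $q$ \cite{ABP}.
\end{itemize}
\end{thr}

\noindent In the rest of the paper we assume $k\geq3$.

\begin{lem}\label{Lexc}
The number $|E|$ is bounded in probability. Whp, for every $p\in E$ there is exactly one $j$ with $\sigma_j(p)\in E$. Moreover, whp every peripheral cell that is upstream of a cell of $E$ has at most $\log\log N$ cells downstream of it.
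\end{lem}

\begin{proof}
Let $i\in\{0,1\}$ and $t\leq N/10$. We count the sets $T$ of $t$ cells with three properties: no cell outside $T$ has an input in $T$, all cells of $T$ but at most one have an input in $T$, and at least $t+i$ arrows lie inside $T$. We select one arrow for each of $t-1$ cells, and $i+1$ further arrows. This bounds the expected number of such sets by
\begin{equation}\label{count}
\binom Nt\, t\,k^{t-1}(kt)^{i+1}\Big(\frac tN\Big)^{t+i}\Big(1-\frac tN\Big)^{k(N-t)}
\leq \frac{kt^4}{N^{i}}\big(ke^{1-0.9k}\big)^t\leq \frac{kt^4}{N^{i}}\,0.6^t .
\end{equation}
Whp the periphery has at most $N/10$ cells. Every cell of $E$ has an input in $E$, and no other cell does. The first two claims therefore follow from \eqref{count} with $i=0$ and $i=1$.

If $p\in R$ is upstream of a cell of $E$, let $T$ consist of $E$ and the cells downstream of $p$. Some cell of $E$ has an input in $T\setminus E$ as well as one in $E$. So $T$ has the three properties with $i=0$, and \eqref{count} gives the last claim. For $p\in E$ it follows from the first claim.
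\end{proof}

\noindent The directed cycles of the periphery are thus disjoint, and none lies downstream of another. We call them the \emph{rings}.

\section{Synchrony in almost all networks}\label{sec4}

In this section we show that no two cells can be robustly synchronous unless the whole core is.

\begin{thr}\label{Tsyn}
Whp every balanced partition, other than the partition into singletons, has a block that contains the core.
\end{thr}

\noindent For the proof we need to know that short words cannot merge many cells.

\begin{lem}\label{Lfib}
Whp $|w^{-1}(q)|\leq N^{0.1}$ for all cells $q$ and all words $w$ of length at most $C\log N$.
\end{lem}

\begin{proof}
Fix an integer $t$, a word $w$ of length $\ell\leq C\log N$, and $t$ distinct cells. Follow these cells along $w$, revealing at most $t\ell$ values of the $\sigma_j$ as they are needed. If $w$ merges the $t$ cells, then the revealed graph is connected. Hence at least $t-1$ revealed values lie among the at most $t(\ell+1)$ cells seen before. This has probability at most $(t^2(\ell+1)^2/N)^{t-1}$.

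Summing over words and tuples, the expected number of pairs of a word and a $t$-tuple that it merges is at most $N^{C'}$ for large $N$, with $C'$ independent of $t$. A fibre with more than $N^{0.1}$ cells would give at least $\frac12N^{t/10}$ such pairs. Now take $t>10C'$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of theorem \ref{Tsyn}]
We first show that there must be a large block. A partition with $N-d$ blocks is determined by a forest with $d$ edges, so there are at most $(eN^2/2d)^d$ of them. If its largest block has $b$ cells, then each $\sigma_j$ maps blocks into blocks with probability at most $(b/N)^d$. Moreover, $b\leq 2d$ when $d\geq1$. The expected number of balanced partitions with $d\geq1$ and $b\leq N^{0.4}$ is therefore at most
\[
\sum_{d\geq1}\Big(\frac{eN^2}{2d}\cdot\frac{2dN^{0.8}}{N^3}\Big)^d=o(1).
\]
So whp every nontrivial balanced partition has a block with more than $N^{0.4}$ cells. By theorem \ref{Tknown}(c), a short word maps this block into any given block that meets $K$. By lemma \ref{Lfib}, each block that meets $K$ then has at least $N^{0.3}$ cells. Hence there are at most $N^{0.7}$ such blocks.

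Next, condition on $\sigma_1$ and $\sigma_2$. Whp these two maps have a core $K'$ with $|K'|\geq0.79N$, and $K'\subset K$ because $K$ is closed. Consider a partition of $K'$ into $r\leq N^{0.7}$ blocks that is balanced for $\sigma_1$ and $\sigma_2$. Number the blocks so that a fixed cell of $K'$ lies in the first. As $K'$ is strongly connected, the partition is determined by the two maps induced on $\{1,\dots,r\}$. So there are at most $r^{2r}$ such partitions.

For one of them to extend to a balanced partition of the network, $\sigma_3$ must map each block into the union of one block and the complement of $K'$. If no block has more than $0.75N$ cells, this has probability at most $r^r\,0.96^{0.79N}$. Since $r^{3r}=e^{o(N)}$, whp every nontrivial balanced partition has a block $B$ with $|B|>0.75N$.

Finally, the probability that $\sigma_j(B)\cap B=\emptyset$ for some $j$ and some set $B$ of this size is at most $k\,2^N4^{-3N/4}=o(1)$. So our block is closed, and it contains the core.
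\end{proof}

\begin{remk}\label{Rtwo}
For $k=2$, the $N$ pairs $(\sigma_1(p),\sigma_2(p))$ take $N^2$ possible values. Two of them coincide with probability tending to $1-e^{-1/2}$. Merging only these two cells gives a balanced partition. So the assumption $k\geq3$ is necessary. \hfill$\triangle$
\end{remk}

\section{Hidden symmetry in almost all networks}\label{sec5}

Let $M=\R^N$, with basis $e_1,\dots,e_N$. We regard $\sigma\in\Sigma$ as the linear map $e_p\mapsto e_{\sigma(p)}$, and let $\cA$ be the algebra spanned by these maps. Its transpose is the algebra of linear admissible vector fields for $V=\R$. Put
\[
M_0=\operatorname{span}\{e_p-e_q: p,q\in K\}.
\]
For $m\in M$ and a function $\phi$ on the cells, $m\otimes\phi$ denotes the map $e_p\mapsto\phi(p)m$. We write $1_S$ for the indicator function of $S$.

\begin{thr}\label{Talg}
Whp $\cA$ contains every linear map from $M$ to $M_0$.
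\end{thr}

\noindent Before proving this, we derive its consequence for nonlinear vector fields. Let $\Delta\subset V^N$ be the robust synchrony space on which all cells of the core are equal.

\begin{thr}\label{Tadm}
Whp the following holds for every $V$. A smooth vector field $F$ on $V^N$ is admissible if and only if each component $F_p$ depends only on the cells upstream of $p$, and $F$ agrees on $\Delta$ with an admissible vector field.

In particular, every smooth vector field on $V^K$ that is tangent to the diagonal is the core subsystem of an admissible vector field.
\end{thr}

\begin{proof}
Both conditions are clearly necessary. For sufficiency we may subtract an admissible vector field and assume that $F$ vanishes on $\Delta$. Fix $o\in K$. By Hadamard's lemma,
\[
F_p(x)=\sum_{q\in K}g_{pq}\big((x_{\sigma(p)})_{\sigma\in\Sigma}\big)\,(x_q-x_o)
\]
for smooth maps $g_{pq}:V^\Sigma\to\operatorname{End}(V)$. By theorem \ref{Talg} we can write $(e_q-e_o)\otimes1_{\{p\}}=\sum_\sigma c^{pq}_\sigma\sigma$. This means that $\sum_\sigma c^{pq}_\sigma x_{\sigma(p')}$ equals $x_q-x_o$ if $p'=p$, and $0$ otherwise. Hence $F=\gamma_f$ for
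\[
f(X)=\sum_{p}\sum_{q\in K}g_{pq}(X)\sum_{\sigma\in\Sigma} c^{pq}_\sigma X_\sigma .
\]
For the last claim, let $\dot v=\varphi(v)$ be the dynamics on the diagonal. Extend the vector field by $F_p(x)=\varphi(x_p)$ for $p\notin K$. It then agrees on $\Delta$ with $\gamma_f$ for $f(X)=\varphi(X_\id)$.
\end{proof}

The proof of theorem \ref{Talg} follows our first example. The top of the tallest tree of $\sigma_1$ gives maps of rank one in $\cA$. With $\sigma_2$ we concentrate one of them on a single cell. From that cell we then reach all others.

The \emph{height} of a cell $p$ is the least $n$ for which $\sigma_1^n(p)$ is periodic under $\sigma_1$. Let $h$ be the largest height, and let $S_i$ be the set of cells of height $h-i$.

\begin{lem}\label{Ltop}
Fix $r\geq1$. Whp $h\geq N^{1/3}$, the $\sigma_1$-orbits of all cells in $S_0\cup\dots\cup S_{r-1}$ pass through the same cell of height $r$, and $|S_i|\leq2^i\log^2N$ for $i<r$.
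\end{lem}

\begin{proof}
The graph of $\sigma_1$ consists of trees rooted at the periodic cells. Walk around these trees one after another and record the height. Aldous and Pitman \cite{AP} proved that, for a suitable order of the trees, this walk converges to a multiple of the reflected Brownian bridge. Here time is rescaled to $[0,1]$, height is divided by $\sqrt N$, and convergence is in distribution for the uniform topology. The limit almost surely has a positive maximum, attained at a single time. So whp $h\geq N^{1/3}$, and all visits to heights above $h-r$ lie in one time interval on which the walk stays above $h/2$. This gives the first two claims.

Let $Z_n$ be the number of cells of height $n$. We have $\Prob(Z_0\geq z)=\prod_{i<z}(1-i/N)$, so whp $Z_0\leq\frac12\sqrt{N\log N}$. Given $Z_0=z$, the trees form a uniform rooted forest. Hence $(Z_n)$ is a Galton--Watson process with Poisson$(1)$ offspring, conditioned to have total size $N$. For $z$ in the stated range and $N$ large, this condition has probability
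\[
\frac zN\cdot\frac{e^{-N}N^{N-z}}{(N-z)!}\geq N^{-2}.
\]
Without the conditioning, the probability that $Z_n\geq\log^2N$ and $Z_{n+1}\leq Z_n/2$ for some $n<N$ is at most $Ne^{-(\log^2N)/8}$. So whp this does not happen. Since $Z_{h+1}=0$, the last claim follows by induction on $i$.
\end{proof}

\begin{defi}
A set $G$ of cells is \emph{saturated} if none of the sets $\sigma_j^{-1}(g)$ with $g\in G$ contains exactly one cell outside $G$. Intersections of saturated sets are saturated. We write $\langle g\rangle$ for the smallest saturated set containing $g$.
\end{defi}

\begin{lem}\label{Lgap}
Whp every cell $g$ satisfies $|\langle g\rangle|\leq\log^2N$ or $|\langle g\rangle|=N$.
\end{lem}

\begin{proof}
\emph{Step 1: small complements.} Let $B$ be the complement of a saturated set, with $|B|=b\geq1$. Every cell of $\sigma_j(B)\setminus B$ has at least two $\sigma_j$-preimages in $B$. If we reveal $\sigma_j$ on $B$ one value at a time, then at least $b/2$ values therefore lie in $B$ or repeat an earlier value. Using $j=1,2,3$, the expected number of such sets $B$ is at most
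\[
\binom Nb\Big(2^b(2b/N)^{b/2}\Big)^3\leq\Big(62\sqrt{b/N}\Big)^b .
\]
For a small constant $\delta>0$, the sum over $1\leq b\leq\delta N$ tends to $0$. It remains to show that
\begin{equation}\label{gap}
\Prob(|\langle g\rangle|=t)=o(N^{-2})\quad\text{uniformly for }\log^2N\leq t\leq(1-\delta)N .
\end{equation}

\emph{Step 2: reduction to peeling.} Take $N$ bins of each colour $j=1,\dots,k$. Write $\sigma_j=\pi_j\circ\tau_j$, where $\tau_j$ puts each cell in a uniform bin of colour $j$, and $\pi_j$ is an independent uniform bijection from these bins to the cells. Given a collection of \emph{open} bins, \emph{peeling} means repeatedly removing a cell that is the only remaining cell in some open bin. A removed cell disappears from all its bins. Let $Y_t$ be the number of cells removed when $t$ fixed bins of each colour are open.

We explore $\langle g\rangle$ as follows. First remove $g$. At each step, choose a removed cell $q$ that has not been chosen before, open the $k$ bins $\pi_j^{-1}(q)$, and peel. All removed cells belong to $\langle g\rangle$. When there is no cell left to choose, they form a saturated set. So this happens after exactly $|\langle g\rangle|$ steps. From then on, continue with arbitrary unchosen cells.

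Given the $\tau_j$ and the past, each step opens a uniform unopened bin of each colour. So the bins open after $t$ steps are independent of the $\tau_j$. Removing $g$ in advance can only enlarge the set of removed cells. Therefore
\[
\Prob(|\langle g\rangle|=t)\leq\Prob(Y_t\leq t).
\]

\emph{Step 3: few open bins.} Let $t\leq\epsilon N$, and reveal the contents of the $kt$ open bins one by one. Except with probability exponentially small in $N$, they contain at most $2k\epsilon N$ cells in total. As long as this bound holds, the next bin consists of a single, previously unseen cell with conditional probability at least
\[
(1-2k\epsilon)\Big(1-\frac1{(1-\epsilon)N}\Big)^N\geq0.35 .
\]
Here we have fixed $\epsilon>0$ small, using $e^{-1}>0.35$. All these cells are removed. Since $0.35k>1$, Chernoff's bound gives $\Prob(Y_t\leq t)\leq 2e^{-ct}$ for some $c>0$. This proves \eqref{gap} for $t\leq\epsilon N$.

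\emph{Step 4: many open bins.} Let $t=\lfloor sN\rfloor$ with $0<s<1$. Peel for only $\ell$ parallel rounds, using only bins that initially hold at most $D$ cells. Changing one value $\tau_j(p)$ then changes the number of removed cells by an amount bounded in terms of $k$, $\ell$ and $D$. By the bounded differences inequality, the fraction of removed cells deviates from its mean by a fixed amount only with exponentially small probability.

As $N\to\infty$, the neighbourhood of a given cell converges to a tree. In it, each cell lies in $k$ bins, each bin is open with probability $s$, and each bin holds a Poisson$(1)$ number of further cells. Consider a bin of the root. Let $\theta_\ell$ be the probability that it is open and that its other cells are all removed within $\ell-1$ rounds through their other bins. Then
\[
\theta_0=0,\qquad \theta_{\ell+1}=s\exp\big(-(1-\theta_\ell)^{k-1}\big).
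\]
Letting $N\to\infty$ and then $D\to\infty$, the mean fraction of removed cells is in the limit at least $y_\ell(s):=1-(1-\theta_\ell)^k$.

The $\theta_\ell$ increase to a limit $\theta\in(0,s]$. Put $u=1-\theta$. Since $e^v<1+2v$ for $0<v\leq1$, and since $k\geq3$, we find
\[
\lim_{\ell\to\infty}y_\ell(s)=\theta(1+u+\dots+u^{k-1})\geq\theta(1+2u^{k-1})>\theta e^{u^{k-1}}=s .
\]
So for each $s$ there are $\ell$ and $s_-<s<s_+$ with $y_\ell(s_-)>s_+$. Opening more bins removes more cells. Hence $\Prob(Y_t\leq t)$ is exponentially small in $N$, uniformly for $s_-N\leq t\leq s_+N$. Finitely many such intervals cover $[\epsilon,1-\delta]$, which completes the proof of \eqref{gap}.
\end{proof}

\begin{lem}\label{Lseed}
There is a constant $c>0$ such that for each fixed $r$ the following holds with probability at least $1-(1-c)^r-o(1)$. For some $i<r$ and $n\geq1$, the set $\sigma_2^{-n}(S_i)$ consists of one cell $g$, and $|\langle g\rangle|>\log^2N$.
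\end{lem}

\begin{proof}
Condition on $\sigma_1$. We may assume the conclusions of lemma \ref{Ltop}. We may also assume that $(e^{-1}+o(1))N$ cells $q$ have exactly one $\sigma_1$-preimage $q'$, with $q'\neq q$. We call $q'$ the companion of $q$.

We will query the sets $\sigma_2^{-1}(q)$ and $\sigma_3^{-1}(q)$ at most $N^{1/10}$ times. Given the previous answers, the unrevealed values of each map are independent and uniform on its unqueried targets. So, up to a total error $o(1)$, each answer is an independent sample of Poisson$(1)$ many uniform cells. Whp these cells, their companions and the cells of $S_0,\dots,S_{r-1}$ are all distinct, because different cells have different companions.

In this model the numbers $|\sigma_2^{-n}(S_i)|$, for $i<r$, form independent critical Galton--Watson processes. Stop each at the first $n\geq1$ at which it equals $0$ or $1$. One ancestor has more than $t$ descendants with probability $O(t^{-1/2})$, so whp this takes at most $N^{1/20}$ queries. From any state $z\geq1$, the probability $ze^{-z}$ of moving to $1$ is at least the probability $e^{-z}$ of moving to $0$. So each process ends in a single cell $g$ with probability at least $1/2$.

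From $g$ we start a second branching process. Given an individual $q$, query $\sigma_2^{-1}$ and $\sigma_3^{-1}$ at $q$, and also at its companion if it has one. Every answer that consists of a single cell is a child of $q$. All individuals lie in $\langle g\rangle$. There are at most four children, and their mean number tends to
\[
2e^{-1}(1+e^{-1})>1.006 .
\]
So the process survives with probability at least some constant $2c>0$. We stop it once it has produced more than $\log^2N$ individuals. The $r$ trials are independent, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{Talg}]
Fix $r$, and assume the conclusions of theorems \ref{Tknown} and \ref{Tsyn} and of the three lemmas. Define
\[
W=\{\phi:\ m\otimes\phi\in\cA\text{ for all }m\in M_0\}.
\]
This is a vector space. It is invariant under $\phi\mapsto\phi\circ\sigma_j$, because $(m\otimes\phi)\sigma_j=m\otimes(\phi\circ\sigma_j)$. We must show that it contains all functions.

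For $1\leq t\leq r$, let $p_t$ be the common cell of height $t$ on the $\sigma_1$-orbits of $S_0,\dots,S_{r-1}$. A path of length at least $N^{1/3}-r$ runs downstream from $p_t$, so $p_t\in K$ by theorem \ref{Tknown}(b). The map $\omega=\sigma_1^{N!}$ retracts all cells onto the periodic cells of $\sigma_1$. Hence $m_t:=e_{p_t}-e_{\omega(p_t)}$ is a nonzero element of $M_0$. For $i<r$ we have
\begin{equation}\label{rankone}
(\id-\omega)\,\sigma_1^{h-1-i}=\sum_{l=0}^{i}m_{i+1-l}\otimes1_{S_l} .
\end{equation}
Indeed, $\sigma_1^{h-1-i}$ maps $S_l$ to $p_{i+1-l}$ for $l\leq i$, and it maps all other cells to periodic cells.

Declare $p$ and $q$ equivalent if $e_p-e_q\in\cA m_1$. This defines a balanced partition, which is not the partition into singletons. By theorem \ref{Tsyn} we obtain $M_0\subset\cA m_1$. Now suppose that $1_{S_l}\in W$ for all $l<i$. Then \eqref{rankone} shows that $m_1\otimes1_{S_i}\in\cA$, and multiplying on the left by $\cA$ gives $1_{S_i}\in W$. By induction this holds for all $i<r$.

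Let $G=\{p:1_{\{p\}}\in W\}$. If $q\in G$, then the indicator function of $\sigma_j^{-1}(q)$ lies in $W$. If all cells of this set but one lie in $G$, then by subtraction so does the last. Thus $G$ is saturated. It also contains the cell $g$ of lemma \ref{Lseed}, since $1_{\{g\}}=1_{S_i}\circ\sigma_2^n$. By lemma \ref{Lgap}, $G$ consists of all cells.

The conclusion therefore holds with probability at least $1-(1-c)^r-o(1)$. As $r$ is arbitrary, it holds whp.
\end{proof}

\section{Generic bifurcations}\label{sec6}

We now take $V=\R$ and let $f=f(X,\la)$ depend on a real parameter. At a fully synchronous steady state, which we move to $(x,\la)=(0,0)$, put $a_\sigma=\partial f/\partial X_\sigma$. If $\sum_\sigma a_\sigma\neq0$, then the steady state continues to a synchronous branch. In that case we translate this branch to $x=0$, so that $f(0,\la)=0$, and we put
\[
\alpha=\frac{\partial^2f}{\partial\la\,\partial X_\id}(0,0),\qquad
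\beta=\frac12\frac{\partial^2f}{\partial X_\id^2}(0,0).
\]

\begin{defi}
A \emph{pattern} is a set $T\subset R$ that contains every cell of $R$ downstream of one of its cells. The \emph{level} $m(p)$ of $p\in T$ is the largest number of cells on a directed path in $T$ that ends at $p$. Cells outside $T$ have level $0$. For a sign $s=\pm1$, the \emph{amplitude equations} of $T$ are
\begin{equation}\label{amp}
\begin{aligned}
d_p&=-s\alpha/\beta &&\text{if } m(p)=1,\\
\beta d_p^2&=-\sum_{j:\ m(\sigma_j(p))=m(p)-1}a_{\sigma_j}d_{\sigma_j(p)} &&\text{if } m(p)>1 .
\end{aligned}
\end{equation}
\end{defi}

\begin{thr}\label{Tbif}
Whp the following holds for a residual set of smooth functions $f$. At every nonhyperbolic fully synchronous steady state, exactly one of four cases occurs.
\begin{enumerate}
\item The center subspace is the diagonal, and there is a nondegenerate saddle node bifurcation of fully synchronous states.
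\item The critical spectrum is a simple zero or a simple imaginary pair. The core loses synchrony in a nondegenerate transcritical or Hopf bifurcation.
\item All small bounded solutions vanish outside $E$. The rings are then uncoupled, and all critical eigenvalues belong to them. Each ring is hyperbolic or undergoes a nondegenerate transcritical, pitchfork or Hopf bifurcation.
\item We have $a_\id=0$ and $\alpha\beta\neq0$. The dimension of the center subspace is the number of cells that lie on no directed cycle. For $s\la>0$, the small steady states of the subsystem $K\cup R$ form one branch for each pattern $T$ and each real solution of \eqref{amp}. On this branch $x_p=0$ for $p\notin T$, and
\begin{equation}\label{branch}
x_p=(d_p+o(1))\,|\la|^{2^{1-m(p)}}\quad\text{as }\la\to0,\qquad d_p\neq0,\qquad p\in T .
\end{equation}
Each of these steady states has at most $2^{|E|}$ small extensions to the whole network.
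\end{enumerate}
\end{thr}

\noindent Since all cells share the coefficients $a_{\sigma_j}$, we first check that the sums in \eqref{amp} cannot be forced to vanish. Whp the maps $\id,\sigma_1,\dots,\sigma_k$ are distinct, and we assume this.

\begin{lem}\label{Lcancel}
Let $\alpha\beta\neq0$. For $(a_{\sigma_1},\dots,a_{\sigma_k})$ outside a proper algebraic subset of $\mathbb C^k$, no complex solution of any amplitude equations has a zero coordinate.
\end{lem}

\begin{proof}
Fix a pattern. Rescaling the unknowns on each level by a complex constant, we may replace \eqref{amp} by $d_p=1$ on level $1$ and $d_p^2=\sum a_{\sigma_j}d_{\sigma_j(p)}$ on higher levels. The solution variety is finite over $\mathbb C^k$, so the coefficients that allow a zero coordinate form an algebraic set.

To see that this set is proper, take $a_{\sigma_j}=t^{w_j}$ with $w_1,\dots,w_k$ real and rationally independent, and let $t\to\infty$. We claim that $|d_p|=(1+o(1))t^{v_p}$, where $v_p$ is a combination of the $w_j$ with nonnegative rational coefficients of sum less than $1$. This is true on level $1$. On the next levels, the $j$-th term of the sum has exponent $w_j+v_{\sigma_j(p)}$. Here $w_j$ is the only one of $w_1,\dots,w_k$ with coefficient at least $1$. So the exponents are distinct, one term dominates, and $v_p$ is half its exponent. This proves the claim. There are finitely many patterns, so the lemma follows.
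\end{proof}

\begin{proof}[Proof of theorem \ref{Tbif}]
\emph{Linear theory.} The Jacobian is $(Lx)_p=\sum_\sigma a_\sigma x_{\sigma(p)}$. It is block triangular, with one diagonal block for the core, one for each ring, and the scalar block $a_\id$ for each cell on no cycle. We determine the composition factors of $\R^N$ as a module over the algebra of all such $L$.

By theorem \ref{Tadm}, the core block is an arbitrary matrix that preserves the diagonal. So it has two absolutely irreducible factors, the diagonal and the quotient by the diagonal.

Let $p_i$, $i\in\Z_n$, be the cells of a ring, with $\sigma_{j_i}(p_i)=p_{i+1}$. Let $\ell$ be the minimal period of the sequence $(j_i)$, and let $H$ be the cyclic group generated by the shift $i\mapsto i+\ell$. By lemma \ref{Lexc}, a word keeps $p_i$ in the ring only if its letters are $j_i,j_{i+1},\dots$ in this order. Any other word maps $p_i$ out of $E$. If the cells outside $E$ are at $0$, then the ring is therefore an autonomous $H$-equivariant system. The word of length $t\geq n$ that starts along the ring at $p_i$ gives the linear vector field
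\begin{equation}\label{ring}
\dot x_{p_{i'}}=x_{p_{i'+t}}\ \text{ if } i'\equiv i \bmod \ell,\qquad \dot x_{p_{i'}}=0\ \text{ otherwise}.
\end{equation}
These span all linear $H$-equivariant maps. Their cellwise products, which are admissible, span all $H$-equivariant polynomial maps without constant term. In particular, the factors of a ring are its $H$-isotypic components. They are pairwise non-isomorphic and of real or complex type.

The matrix $L$ with $a_{\sigma_1}=\dots=a_{\sigma_k}=1$ and all other coefficients zero acts as $k$ on the diagonal, as a permutation on each ring block, and as $0$ on the scalar blocks. The remaining factor has dimension $|K|-1$, which is larger than all others. So no two of these four kinds of factor are isomorphic.

By Wedderburn's theorem, the actions of $L$ on non-isomorphic factors range independently over full real or complex matrix algebras. Outside a semialgebraic set of codimension two in the coefficients $a_\sigma$, at most one isomorphism class of factors is therefore nonhyperbolic. On such a factor, the critical spectrum is a simple zero or a simple imaginary pair. The four kinds of factor give the four cases.

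\emph{Genericity.} In each case we impose finitely many further semialgebraic conditions on the $3$-jet of $f$, each of which fails only in positive codimension. Together with the conditions of being a steady state and being nonhyperbolic, the excluded jets then have codimension at least three. The fully synchronous points $(x,\la)$ form a plane. So by Thom's transversality theorem, a residual set of functions $f$ avoids these jets there.

\emph{Cases 1, 2 and 3.} In case 1, we require that the first derivative of $f(v,\dots,v,\la)$ in $\la$ and its second derivative in $v$ are nonzero.

In cases 2 and 3, we require that the critical eigenvalues cross the imaginary axis with nonzero speed. Adding a multiple of $\la X_\id$ to $f$ changes this speed. We also require a nonzero leading normal form coefficient, which is quadratic for a transcritical bifurcation and cubic otherwise.

In case 2, compose any homogeneous polynomial vector field on the center subspace of the core with the spectral projection. The result vanishes on the diagonal. By theorem \ref{Tadm} it comes from a response function, which we may replace by its Taylor term of the same degree. So the normal form coefficient can be varied freely.

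In case 3, the subsystem $K\cup R$ is hyperbolic, so its only small bounded solution is $0$. The same argument now applies to each critical ring, using $H$-equivariant polynomials and \eqref{ring}. A zero eigenvalue gives a transcritical bifurcation if $H$ acts trivially on the kernel, and a pitchfork otherwise.

\emph{Case 4.} We require $\alpha\beta\neq0$ and the condition of lemma \ref{Lcancel}. The core is hyperbolic, so it stays at $0$. We solve for the cells of $R$ in downstream order, as in \cite{GNR,RS13}. The equation for $p\in R$ reads
\begin{equation}\label{cell}
x_p\big(\alpha\la+\beta x_p+O(\la^2+x_p^2)\big)+\sum_{\sigma\neq\id}\big(a_\sigma+O(|x|+|\la|)\big)x_{\sigma(p)}=0 .
\end{equation}
As $\beta\neq0$, it has at most two small solutions $x_p$. Along a branch of the earlier cells, these tend to $0$ with $\la$. If all other cells upstream of $p$ vanish, the solutions are $x_p=0$ and $x_p=(-\alpha/\beta+o(1))\la$. They correspond to $p\notin T$ and to $m(p)=1$.

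Otherwise, let $m-1\geq1$ be the largest level upstream of $p$, and put $\theta=2^{2-m}\leq1$. Levels increase strictly along paths, so a word of length at least two cannot map $p$ to level $m-1$. The sum in \eqref{cell} is therefore $(c+o(1))|\la|^\theta$, where $c$ is the sum in \eqref{amp}. By lemma \ref{Lcancel}, $c\neq0$. Substituting $x_p=|\la|^{\theta/2}y$ turns \eqref{cell} into
\[
(\beta+o(1))y^2+o(1)\,y+c+o(1)=0 .
\]
For small $\la$ this has no solution if $c/\beta>0$. If $c/\beta<0$, it has exactly two, tending to $\pm\sqrt{-c/\beta}$. In particular $p\in T$ and $m(p)=m$. This proves \eqref{branch} by induction.

Finally, the ring blocks are invertible, so each ring has one small steady state for given inputs. Every other cell of $E$ has at most two. This gives the bound $2^{|E|}$.
\end{proof}

\noindent We conclude by measuring how anomalous the last case is. Put
\[
\kappa=\frac{\log2}{\log(1/\rho)},
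\]
so that $\kappa\approx0.40$ for $k=3$.

\begin{thr}\label{Tamp}
Whp the following holds in case 4 of theorem \ref{Tbif}. The center manifold has dimension $(1-\nu+o(1))N$, and the network has at least $2^{(e^{-k}+o(1))N}$ branches of steady states. If $a_{\sigma_1},\dots,a_{\sigma_k}$ have the same sign, then on one of its branches some cell grows like $|\la|^\theta$ with
\[
\theta=N^{-\kappa+o(1)} .
\]
No cell outside $E$ has a smaller exponent on any branch.
\end{thr}

\begin{proof}
The dimension follows from theorem \ref{Tknown}(a) and lemma \ref{Lexc}. Whp there are $(e^{-k}+o(1))N$ cells in $R$ that are not an input of any cell. Every set of such cells is a pattern with all levels equal to $1$, and its branch extends to $E$ by zero.

Let $p$ be the first cell of a longest path in the periphery, and let $m$ be the number of cells on this path. By lemma \ref{Lexc}, the set $T$ of cells downstream of $p$ is disjoint from $E$. So $T$ is a pattern, its largest level is $m$, and its branches extend to $E$ by zero. Choose $s$ so that $d_p$ has the sign of $-a_{\sigma_1}/\beta$. Then \eqref{amp} has a real solution in which all amplitudes have this sign. Its smallest exponent is $2^{1-m}$, and no pattern has a level above $m$. By theorem \ref{Tknown}(b), we have $2^{1-m}=N^{-\kappa+o(1)}$.
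\end{proof}

\begin{remk}\label{Rraw}
One may restrict $f$ to depend only on $X_\id,X_{\sigma_1},\dots,X_{\sigma_k}$. This does not change the robust synchrony spaces, so theorem \ref{Tsyn} applies as it stands. The branches of theorem \ref{Tamp} also remain, since their construction uses only $\alpha$, $\beta$ and the $a_{\sigma_j}$. However, further bifurcations can then occur. For example, suppose that two core cells are inputs of one common cell and of no other. This forces $a_\id$ to be an eigenvalue of the core block. Theorem \ref{Tadm} shows that in almost every network such degeneracies of the core are not due to hidden symmetry, as they disappear when compositions of inputs are allowed. \hfill$\triangle$
\end{remk}

\end{document}
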